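\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rx}{\mathrm x}
\newcommand{\p}{\partial}
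\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Construction of Hadamard states of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the microlocal spectrum condition for Klein--Gordon fields with the smooth wave front set replaced by that of a Denjoy--Carleman class $C^L$. This covers Gevrey, quasi-analytic and analytic regularity. On an arbitrary globally hyperbolic space-time, pure quasi-free states obeying the sharper condition exist if and only if the coefficients of the equation belong to $C^L$. In that case every quasi-free Hadamard state is a norm limit of states obeying it, and pure states are limits of pure ones. The approximating states do not depend on the class, and the coefficients need only be regular in the causally convex region where the condition is imposed. For compact Cauchy surfaces we determine all pure quasi-free states obeying the condition.
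\end{abstract}
\maketitle

\section{Introduction}
\subsection{Hadamard states and their regularity}
The Hadamard condition selects the states of a linear quantum field in which Wick products, and hence the stress-energy tensor, can be defined. In Radzikowski's formulation \cite{R} it requires the two-point functions $\Lambda^\pm$ to have their wave front sets in the positive, resp.\ negative, energy shell. Frequencies of the wrong sign are thus suppressed faster than any power.

Pure Hadamard states exist on every globally hyperbolic space-time, by the deformation argument of Fulling, Narcowich and Wald \cite{FNW}. Following Junker \cite{J}, G\'erard and Wrochna \cite{GW1} constructed all pure Hadamard states with pseudo-differential covariances, when the Cauchy surface is compact or when it is $\rr^d$ and the coefficients obey uniform bounds. This was extended to bounded geometry in \cite{GOW}.

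In this paper we determine how strong the suppression can be made. The earlier answers known to us all concern analytic space-times.
\begin{enumerate}
\item[(i)] Strohmaier, Verch and Wollenberg \cite{SVW} introduced the Hadamard condition for the analytic wave front set. They showed that it implies the Reeh--Schlieder property, and verified it for ground and KMS states of stationary analytic space-times.
\item[(ii)] G\'erard and Wrochna \cite{GW2} obtained pure analytic Hadamard states by Wick rotation, for analytic metrics and scalar potentials, given an analytic Cauchy surface.
\item[(iii)] Strohmaier and Witten \cite{SW} proved the timelike tube theorem in representations containing a cyclic analytic vector. They suggested that their analysis should extend to quasi-analytic classes.
\end{enumerate}
We know of no existence theorem between the smooth and the analytic case. For quasi-analytic coefficients neither of the general methods applies: deformations need cutoff functions, and Wick rotation needs holomorphic extensions.

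\subsection{Results}
Let $C^L$ be the class of functions with $|\p^\alpha u|\le C(CL_{|\alpha|})^{|\alpha|}$ locally, where $L_k/k$ is non-decreasing and $L_{k+1}\le CL_k$. We call a state \emph{$L$-Hadamard} if it satisfies the microlocal spectrum condition for H\"ormander's wave front set $\WF_L$. Let $P$ be a Klein--Gordon operator with smooth external potentials on any globally hyperbolic space-time $M$. Let $O\subset M$ be a causally convex open set with an analytic structure, for example $O=M$. We prove the following.
\begin{enumerate}
\item Every quasi-free Hadamard state on $M$ is a norm limit of quasi-free Hadamard states which are $L$-Hadamard in $O$, \emph{simultaneously for all $L$ such that the coefficients of $P$ are $C^L$ in $O$}. If the given state is pure, the approximating states are pure and lie in its GNS representation (Theorem \ref{main}).
\item If some state is $L$-Hadamard in $O$, then the coefficients of $P$ are $C^L$ in $O$ (Theorem \ref{converse}). So the regularity in (1) is optimal. Causal convexity cannot be dropped either (Remark \ref{convex}).
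\item If the Cauchy surfaces are compact, all pure quasi-free $L$-Hadamard states are given by an explicit family of Bogoliubov transformations (Theorem \ref{class}). This is the $C^L$ version of the classification in \cite{GW1}. In the non-compact case we only classify the states whose one-particle norm is equivalent to a given one, and we assume $L_{2k}\le CL_k$.
\end{enumerate}
Statement (1) goes beyond \cite{GW2} already in the analytic class. It yields an analytic Hadamard vector in the representation of \emph{every} pure quasi-free Hadamard state. It also applies to smooth space-times which are analytic only in a subregion.

\subsection{Methods}
We use no symbolic calculus. The construction has three steps.
\begin{enumerate}
\item We split Cauchy data into positive and negative frequency parts by an explicit singular integral, whose kernel is analytic off the diagonal. It plays the role of the decomposition of singularities in \cite[Sect.~8.4]{H1}. The splitting is symmetric for the charge, but it is neither positive nor a projection.
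\item We compare it with the projections of a given Hadamard state. The difference is smoothing. A two-sided version of Whitney's approximation theorem \cite{W} writes it as an operator with analytic range plus a small Hilbert--Schmidt operator. This replaces all assumptions at spatial infinity.
\item Riesz projections then restore positivity and purity.
\end{enumerate}
We test the Hadamard condition on one-particle wave functions, an idea taken from \cite{SVW}. We also need propagation of $C^L$ singularities for operators with $C^L$ coefficients. Having found no reference for quasi-analytic coefficients, we prove it by adapting the weighted FBI estimates of Sj\"ostrand \cite{Sj} and Martinez \cite{M}.

\subsection{Plan of the paper}
Section \ref{sec2} recalls quasi-free states in the language of Krein spaces. Section \ref{sec3} introduces the classes $C^L$ and the corresponding Hadamard condition. The splitting of Cauchy data is constructed in Section \ref{sec4}. The main theorems are proved in Section \ref{sec5}. Appendix \ref{app} contains the proofs of the microlocal statements of Section \ref{sec3}.

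\section{Bosonic quasi-free states}\label{sec2}
\subsection{The Klein--Gordon equation}
Let $(M,g)$ be a smooth globally hyperbolic space-time of dimension $1+d\ge2$ and signature $(-,+,\dots,+)$. Let $A$ be a smooth real one-form and $V$ a smooth real function. We let the Klein--Gordon operator map functions to densities, so that in coordinates
\begin{equation}\label{P}
P=-(\p_\mu+iA_\mu)G^{\mu\nu}(\p_\nu+iA_\nu)+|g|^{1/2}V,\qquad G^{\mu\nu}=|g|^{1/2}g^{\mu\nu}.
\end{equation}
Accordingly $\cD(M)$ and $\cE'(M)$ are the smooth and the distributional densities of compact support, $\cD'(M)$ is the space of generalized functions, and $(v|u)=\int\bar vu$. We set $E=E_{\rm ret}-E_{\rm adv}$, see \cite{BGP}.

The characteristic manifold $\cN\subset T^*M\setminus o$ has two parts $\cN^\pm$, where $\xi\in\cN^+$ is positive on future directed timelike vectors. We write $X_1\sim X_2$ if $X_1,X_2\in\cN$ lie on the same bicharacteristic. A prime on the wave front set of a kernel reverses the sign of the second covector. By \cite{DH}, $\WF(E)'=\{X_1\sim X_2\}$.

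\subsection{States and their Krein spaces}
By a \emph{state} we mean a gauge-invariant quasi-free state, with distributional covariances, on the Weyl algebra of $(\cD(M)/P\cD(M),iE)$. It is given by a pair of continuous maps $\Lambda^\pm:\cD(M)\to\cD'(M)$ with
\[
\Lambda^\pm\ge0,\qquad P\Lambda^\pm=0,\qquad\Lambda^+-\Lambda^-=iE,
\]
see \cite[Sect.~2]{GW1}. Given a state $\omega$, let $\cH^\pm$ be the separated completion of $\cD(M)$ for the form $\Lambda^\pm$. Let $c^\pm$ be the orthogonal projections of $\cK=\cH^+\oplus\cH^-$ onto $\cH^\pm$, and put
\[
q(\psi,\psi')=(\psi|(c^+-c^-)\psi')_\cK .
\]
Adjoints for $q$ are denoted by $\dagger$. Let $\iota:\cD(M)\to\cK$ be the diagonal map. The state is pure iff $\iota$ has dense range \cite[App.~A]{KW}, \cite[Prop.~7.1]{GOW}. The \emph{wave function} $\Phi\psi\in\cD'(M)$ of $\psi\in\cK$ is defined by $(v|\Phi\psi)=q(\iota v,\psi)$. Then
\[
P\Phi=0,\qquad\Phi\iota=iE,\qquad\Lambda^\pm=\pm\Phi c^\pm\iota .
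\]

A \emph{fundamental decomposition} of $\cK$ is a pair of complementary bounded projections $\tilde c^\pm=\tilde c^{\pm\dagger}$ such that $\pm q$ is uniformly positive on $\Ran\tilde c^\pm$. It defines a state $\tilde\omega$ by $\tilde\Lambda^\pm=\pm\Phi\tilde c^\pm\iota$. If $\omega$ is pure, so is $\tilde\omega$.

\begin{lemma}\label{riesz}
Let $\Delta=\Delta^\dagger$ have sufficiently small Hilbert--Schmidt norm, and let $p=c^+-\Delta$. Then there is a fundamental decomposition with
\[
\Ran\tilde c^+\subset\Ran p,\qquad\Ran\tilde c^-\subset\Ran(1-p),\qquad\|\tilde\omega-\omega\|\le C\|\Delta\|_\HS,
\]
where $C$ is an absolute constant. If $\omega$ is pure, $\tilde\omega$ is a vector state of its GNS representation.
\end{lemma}
\begin{proof}
Let $\tilde c^+$ and $\tilde c^-$ be the Riesz projections of $p$ for the circles of radius $1/3$ around $1$ and $0$. They are complementary and $q$-symmetric, and $\|\tilde c^+-c^+\|_\HS\le C\|\Delta\|_\HS$. The inclusions hold because $p$ is invertible on $\Ran\tilde c^+$ and $1-p$ is invertible on $\Ran\tilde c^-$. Moreover $\Ran\tilde c^+$ is the graph of some $Z:\cH^+\to\cH^-$ with $\|Z\|_\HS\le C\|\Delta\|_\HS$, and $\Ran\tilde c^-$ is the graph of $Z^*$. So the decomposition is fundamental.

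Both states are restrictions of Fock states on the Weyl algebra of $(\cK,q)$. By Shale's theorem \cite[Chap.~11]{DG}, the second one is given by a squeezed vector in the Fock space of the first, and its squared overlap with the vacuum is $\det(1-Z^*Z)$. Hence $\|\tilde\omega-\omega\|\le2(1-\det(1-Z^*Z))^{1/2}\le2\|Z\|_\HS$. If $\iota$ has dense range, this Fock space is the GNS space of $\omega$.
\end{proof}

\section{Hadamard states of class $L$}\label{sec3}
\subsection{Denjoy--Carleman classes}
Throughout, $L=(L_k)_{k\ge1}$ is a sequence with
\begin{equation}\label{L}
L_1\ge1,\qquad L_k/k\ \text{non-decreasing},\qquad L_{k+1}\le CL_k .
\end{equation}
Examples are $L_k=k$ (analytic functions), $L_k=k\log(k+2)$ (a quasi-analytic class), $L_k=k^s$ with $s>1$ (Gevrey classes), and $L_k=2^k$.

The class $C^L$ is an algebra, stable under differentiation and analytic changes of variables \cite[Prop.~8.4.1]{H1}. By the second condition in \eqref{L} it is also stable under $u\mapsto F(u)$ for $F$ holomorphic near the range of $u$ \cite{Ru}. In particular it is inverse-closed.

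By definition, $(x_0,\xi_0)\notin\WF_L(u)$ if there is a bounded sequence $u_N\in\cE'$, equal to $u$ on a fixed neighborhood of $x_0$, such that
\[
|\hat u_N(\xi)|\le C(CL_N/|\xi|)^N,\qquad N\geq 1,
\]
in a fixed conic neighborhood of $\xi_0$. We write $\WF_A$ in the analytic case, so that $\WF\subset\WF_L\subset\WF_A$. We use the following facts from \cite[Sects.~8.4, 8.5]{H1}. The projection of $\WF_L(u)$ is the set of points near which $u$ is not $C^L$. Differential operators with $C^L$ coefficients do not increase $\WF_L$. The usual rules for products, pull-backs by analytic maps and the action of kernels hold for $\WF_L$.

We also allow the symbol $L=\infty$, which stands for $C^\infty$ and the usual wave front set.

\subsection{Propagation of singularities}
For $L\ne\infty$ set $W(r)=\sup_{k\ge0}(r/L_k)^k$, the term $k=0$ being $1$. This is a non-decreasing function. For $u\in\cE'(\rr^n)$ and $0<h\le1$, define the FBI transform
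\[
T_hu(x,\xi)=\int e^{i(x-y)\cdot\xi/h-|x-y|^2/2h}\,u(y)\,dy .
\]
The next lemma is a variant of a known criterion, see \cite{F}.

\begin{lemma}\label{fbi}
\begin{enumerate}
\item For $r\geq0$ and $0<\kappa\le1$,
\begin{equation}\label{Wp}
1\le W(r)\le e^r,\qquad rW(r)\le W(Cr),\qquad W(r)^\kappa\le(1+\kappa r)W(2\kappa r).
\end{equation}
\item Let $X_0=(x_0,\xi_0)$ with $\xi_0\ne0$. If $X_0\notin\WF_L(u)$, then $|T_hu|\le C/W(\delta/h)$ near $X_0$, for some $\delta>0$. Conversely, if the $L^2$ norm of $T_hu$ on a neighborhood of $X_0$ is $O(h^{-C}/W(\delta/h))$, then $X_0\notin\WF_L(u)$.
\end{enumerate}
\end{lemma}
For $L=\infty$ the standard criterion is the same with bounds $O(h^\infty)$.

\begin{theorem}\label{prop}
Let $Q$ be a second order operator with $C^L$ coefficients and real principal symbol $p$. Then $\WF_L(u)\setminus\WF_L(Qu)$ is contained in $p^{-1}(0)$. It is invariant under the flow of $H_p$ in the complement of $\WF_L(Qu)$.
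\end{theorem}
This is classical for $L=\infty$ \cite{DH} and for analytic coefficients \cite{H2}. For Gevrey coefficients see \cite{LM}. The first assertion is in \cite{F}, under a convexity assumption on the sequence. Lemma \ref{fbi} and Theorem \ref{prop} are proved in Appendix \ref{app}.

A \emph{region} is a causally convex open set $O\subset M$, not necessarily connected, with a real analytic structure compatible with its smooth one. It is globally hyperbolic, and its commutator function is the restriction of $E$. We say that $P$ is \emph{of class $L$ in $O$} if its coefficients in analytic charts are $C^L$. This means that $G^{\mu\nu}$, $A_\mu$ and $|g|^{1/2}V$ are $C^L$. For $d\ge2$ it is equivalent to $g,A,V\in C^L$.

\begin{corollary}\label{wfE}
Let $P$ be of class $L$ in $O$. Then the following holds in $O$.
\begin{enumerate}
\item If $v$ is supported between two Cauchy surfaces and $X\in\WF_L(Ev)$, then $X\sim X'$ for some $X'\in\WF_L(v)$.
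\item $\WF_L(E)'\subset\{X_1\sim X_2\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We have $X\in\cN$ since $PEv=0$. Its bicharacteristic leaves the supports of $E_{\rm ret}v$ and of $E_{\rm adv}v$. If it avoids $\WF_L(v)$, Theorem \ref{prop} shows that both are regular at $X$.

(2) Let $(X_1,X_2)\in\WF_L(E)'$. Since $E^*=-E$ we may assume $X_1\notin o$. Let $P$ act in the first variable on $O\times O$. Then $X_1\in\cN$. If $X_1\not\sim X_2$, the bicharacteristic $(X_1(s),X_2)$ avoids the primed wave front set of the kernel $PE_{\rm ret/adv}=1$, and we conclude as in (1).
\end{proof}

\subsection{Microlocal spectrum condition}
\begin{definition}
A state is \emph{$L$-Hadamard in $O$} if, over $O\times O$,
\begin{equation}\label{msc}\tag{$\mu\mathrm{sc}_L$}
\WF_L(\Lambda^\pm)'\subset\{(X_1,X_2)\in\cN^\pm\times\cN^\pm:\ X_1\sim X_2\}.
\end{equation}
For $L=\infty$ and $O=M$ it is called a \emph{Hadamard state}.
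\end{definition}
The inclusion is then an equality, because $\Lambda^+-\Lambda^-=iE$ and $\WF(E)'=\{X_1\sim X_2\}$. For a fundamental decomposition $\tilde c^\pm$ of $\cK$ we consider the condition
\begin{equation}\label{star}\tag{$*_L$}
\WF_L(\Phi\tilde c^\pm\psi)\subset\cN^\pm\ \text{ over }O,\quad\text{for all }\psi\in\cK .
\end{equation}

\begin{lemma}\label{wave}
Let $P$ be of class $L$ in $O$. If \eqref{star} holds, then $\tilde\omega$ is $L$-Hadamard in $O$. The converse is true if $L=\infty$ or $L_{2k}\le CL_k$.
\end{lemma}
\begin{proof}
In a chart with a cutoff $\chi$, define $e_X\in\cD(O)$ by $(e_X|u)=T_h(\chi u)(X)$. The FBI transform of the localized kernel of $\tilde\Lambda^\pm$, with the second covector reversed, is $(e_{X_1}|\tilde\Lambda^\pm e_{X_2})$.

Let $B$ be a compact set disjoint from $\cN^\pm\cup o$, over which $\chi=1$ locally. By \eqref{star} and Lemma \ref{fbi}, the closed, convex, balanced sets
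\[
\{\psi:\ |(e_X|\Phi\tilde c^\pm\psi)|\le l/W(1/(lh))\ \text{ for }X\in B,\ 0<h\le1\},\qquad l\in\nn,
\]
cover $\cK$. By Baire's theorem one of them is a neighborhood of $0$. Take $\psi=\iota e_{X_2}$, whose norm is $O(h^{-C})$ locally uniformly in $X_2$. Lemma \ref{fbi} and hermiticity give
\[
\WF_L(\tilde\Lambda^\pm)'\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o).
\]
The two wave front sets are therefore disjoint, so both lie in $\WF_L(E)'$. Corollary \ref{wfE} gives \eqref{msc}. For $L=\infty$ one uses uniform boundedness for each power of $h$.

The converse follows from $|(e_X|\Phi\tilde c^\pm\psi)|^2\le C\|\psi\|^2(e_X|\tilde\Lambda^\pm e_X)$, since $L_{2k}\le CL_k$ implies $W(r)^2\le W(Cr)$.
\end{proof}

\section{Splitting of Cauchy data}\label{sec4}
In this section we work in a fixed region $O$. None of the objects constructed here depends on $L$.

\subsection{Cauchy data}
By \cite{BS} there is a diffeomorphism $O\to\rr_t\times\Sigma$ such that the slices are Cauchy surfaces, $dt$ is timelike, and $\p_t$ is future directed timelike. By the theorems of Whitney and Grauert \cite{Gr}, we may take for $\Sigma$ a closed analytic submanifold of some $\rr^N$, and approximate the diffeomorphism by an analytic one in the strong $C^1$ topology \cite[Chap.~2]{Hi}. The timelike conditions are open. The slices remain Cauchy if $t$ is changed by less than $1$, since $t$ then still increases from $-\infty$ to $+\infty$ along inextendible causal curves.

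We thus assume that $O=\rr\times\Sigma$ as analytic manifolds, and write $x=(t,\rx)$. If $\tau$ is the covariable of $t$, then $\cN^\pm=\cN\cap\{\pm\tau\ge0\}$. We identify densities with functions by means of $dt\,d\sigma$, where $d\sigma$ is the volume induced by $\rr^N$. With $G^{\mu\nu}$ taken relative to this density, set
\[
\rho\phi=\bigl(\phi,\ iG^{0\mu}(\p_\mu+iA_\mu)\phi\bigr)\big|_{t=0},\qquad
q(f,f')=\int_\Sigma(\bar f_0f_1'+\bar f_1f_0')\,d\sigma .
\]
Let $\cY=C_c^\infty(\Sigma;\cc^2)$ and $\cY'=\cD'(\Sigma;\cc^2)$. For $f\in\cY'$ let $Uf$ be the solution in $O$ with $\rho Uf=f$. It is smooth in $t$ with values in $\cD'(\Sigma)$. Green's formula gives
\begin{equation}\label{green}
(v|Uf)=q(\rho\,iEv,f),\quad v\in\cD(O),\qquad\text{that is,}\quad U=iE\rho^*q .
\end{equation}
If $P$ is of class $L$ and $f$ is analytic, $\WF_L(\rho^*qf)$ is conormal to $\{t=0\}$. By Corollary \ref{wfE},
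\begin{equation}\label{ana}
f\ \text{analytic}\ \Longrightarrow\ Uf\in C^L(O).
\end{equation}

We fix a locally finite partition of unity $\sum_{m\ge1}\chi_m=1$ on $\Sigma$, with compact supports $\Sigma_m$. Given $\epsilon_m>0$ and $r_m\in\nn$, there is an analytic function $w$ on $\Sigma$ with
\begin{equation}\label{whit}
w>0,\qquad\|w\|_{C^{r_m}(\Sigma_m)}\le\epsilon_m\quad\text{for all }m .
\end{equation}
Indeed, a smooth one is $\sum\epsilon_m'\chi_m$ with $\epsilon'_m>0$ small. It can be approximated by analytic functions in the strong $C^\infty$ topology \cite[Lemma 6]{W}.

\subsection{An analytic frequency cutoff}
\begin{lemma}\label{cut}
Let $\cB_l$, $l\in\nn$, be bounded sets of distributions on $O$ supported in $\{|t|\le1\}$. There are kernels $\Pi^\pm$ on $O\times O$ such that:
\begin{enumerate}
\item $\Pi^{\pm*}=\Pi^\pm$ and $\Pi^++\Pi^-=1$;
\item $\WF_A(\Pi^\pm)'\subset\{(X,X):\pm\tau\ge0\}$;
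\item for each $l$ and each compact $K\subset O$, a tail of the series $\sum_m\Pi^\pm\chi_mu$ converges to a holomorphic function on a complex neighborhood of $K$, uniformly and boundedly for $u\in\cB_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\rr_t\times\rr^d_z$ consider the Poisson kernel at height $t^2$,
\[
\cP(t,z)=c_d\,t^2(t^4+|z|^2)^{-(d+1)/2}=(2\pi)^{-d}\int e^{iz\cdot\zeta-t^2|\zeta|}\,d\zeta .
\]
It is analytic off the origin and smooth in $t$ with values in distributions, with $\cP(0,\cdot)=\delta$. Its full Fourier transform is $(\pi/|\zeta|)^{1/2}e^{-\tau^2/4|\zeta|}$. The part of this function in a cone $|\zeta|\le C|\tau|$ is exponentially integrable, so it contributes an analytic function to $\cP$. The remaining part has no analytic wave front set in the interior of the cone \cite[Lemma 8.4.17]{H1}. Hence $\WF_A(\cP)\subset\{\tau=0\}$.

Let $\delta^\pm(t)=(2\pi)^{-1}\int_0^\infty e^{\pm i\tau t}d\tau$. The products $k^\pm=\delta^\pm\cP$ are well defined, $\WF_A(k^\pm)\subset\{\pm\tau\ge0\}$, and $k^++k^-=\delta(t)\delta(z)$. Off the origin $k^\pm$ is a constant multiple of the analytic function $t(t^4+|z|^2)^{-(d+1)/2}$.

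For $w$ as in \eqref{whit} and with the Euclidean distance of $\rr^N$, set
\[
\Pi^\pm(x,x')=\delta^\pm(t-t')\,\cP(t-t',|\rx-\rx'|)\,\frac{2w(\rx)w(\rx')}{w(\rx)^2+w(\rx')^2}.
\]
Near the diagonal, in a chart $y$ of $\Sigma$, we have $|\rx-\rx'|=|z|$ with $z=B(y,y')(y-y')$. Here $B$ is an analytic positive matrix and $B(y,y)^2$ is the induced metric. So $\Pi^\pm$ is there an analytic multiple of the pull-back of $k^\pm$ by the submersion $(t-t',z)$. Elsewhere it is analytic. Since the last factor is symmetric and equals $1$ on the diagonal, (1) and (2) follow.

It remains to choose $w$. There are $r_m$ and $C_m$ such that
\[
|\langle\chi_mu,\varphi\rangle|\le C_m\|\varphi\|_{C^{r_m}([-2,2]\times\Sigma_m)},\qquad u\in\cB_1\cup\dots\cup\cB_m .
\]
Replace $w(\rx)$ by an independent variable $a$, and let $(t,\rx,a)$ range over
\[
D_n=\{(t,\rx,a)\in\cc\times\cc^N\times\cc:\ |t|,|\rx|,|a|\le n,\ \operatorname{Re}a^2\ge1/n\}.
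\]
For $m\ge m(n)$ the set $\Sigma_m$ is so far away that $\operatorname{Re}((t-t')^4+(\rx-\rx')^2)>1$ for $x'\in[-2,2]\times\Sigma_m$. The kernel is then holomorphic in $(t,\rx,a)$. If $\|w\|_{C^{r_m}(\Sigma_m)}\le1$, its $C^{r_m}$ norm in $x'$ is at most $C_{n,m}\|w\|_{C^{r_m}(\Sigma_m)}$, with $C_{n,m}$ independent of $w$. We require this bound to be at most $2^{-m}/C_m$ whenever $m\ge\max(n,m(n))$. These are finitely many conditions for each $m$. Then a tail of the series converges uniformly on $D_n$. For large $n$ the map $x\mapsto(t,\rx,w(\rx))$ sends $K$ into the interior of $D_n$, which proves (3).
\end{proof}
If $u$ has compact support or lies in the span of the $\cB_l$, we set $\Pi^\pm u=\sum_m\Pi^\pm\chi_mu$. By (2) and (3), for all $L$,
\begin{equation}\label{micro}
\WF_L(\Pi^\pm u)\subset\WF_L(u)\cap\{\pm\tau\ge0\}.
\end{equation}

\subsection{The splitting}
\begin{proposition}\label{split}
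Let $\beta_l:\cX_l\to\cY'$, $l\in\nn$, be continuous linear maps on Banach spaces. Let $\cX$ be the span of $\cY$ and of their ranges. There are linear maps $\pi^\pm:\cX\to\cY'$ such that:
\begin{enumerate}
\item $\pi^++\pi^-=1$, and the maps $\pi^\pm\beta_l$ are continuous;
\item $q(f',\pi^\pm f)=q(\pi^\pm f',f)$ for $f,f'\in\cY$;
\item $\WF_L(U\pi^\pm f)\subset\cN^\pm$ for all $f\in\cX$ and all $L$, including $L=\infty$, such that $P$ is of class $L$ in $O$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $1_I$ be the indicator function of $\{|t|\le1\}$. Apply Lemma \ref{cut} to the images of the unit balls of the $\cX_l$ under $1_IU\beta_l$ and $\rho^*q\beta_l$. Define
\[
\pi_1^\pm f=\rho\,\Pi^\pm1_IUf,\qquad\pi_2^\pm f=\rho\,iE\,1_I\Pi^\pm\rho^*qf,\qquad\pi^\pm=\tfrac12(\pi_1^\pm+\pi_2^\pm).
\]
By \eqref{micro}, $\Pi^\pm1_IUf$ has wave front set in $\cN$ near $t=0$, and $\Pi^\pm\rho^*qf$ is analytic for $t\ne0$. So the trace and the product make sense. We have $\pi_k^++\pi_k^-=1$ for $k=1,2$, by \eqref{green}.

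By Lemma \ref{cut}(3), continuity need only be checked with $\Pi^\pm$ replaced by $\Pi^\pm\chi_m$. For $\pi_2^\pm$ it is then clear. For $\pi_1^\pm$ we use \eqref{green} and $\Pi^{\pm*}=\Pi^\pm$ to write
\[
q(f',\rho\,\Pi^\pm\chi_m1_IUf)=q(\rho\,iE\chi_m1_I\Pi^\pm\rho^*qf',f),\qquad f'\in\cY .
\]
The first argument on the right lies in $\cY$, because the source has compact support and its wave front set is conormal to time slices. This proves (1). Summing over $m$ for $f\in\cY$ shows that $\pi_1^\pm$ and $\pi_2^\pm$ are adjoint to each other, which proves (2).

We prove (3) for $\pi_2^\pm$. The source $v=1_I\Pi^\pm\rho^*qf$ has $\WF_A(v)\subset\{\pm\tau\ge0\}$ near $t=0$. Elsewhere $\WF_A(v)$ is conormal to $\{t=\pm1\}$. So Corollary \ref{wfE} gives the claim for $U\pi_2^\pm f=iEv$.

For $\pi_1^\pm$ we work in $\Omega=\{|t|<1\}$ and set $\phi^\pm=\Pi^\pm1_IUf$. Since $\WF_L(Uf)\subset\cN$, \eqref{micro} gives $\WF_L(\phi^\pm)\subset\cN^\pm$. As $P\phi^+=-P\phi^-$, both sides are $C^L$. Thus $u=U\pi_1^\pm f-\phi^\pm$ satisfies $\rho u=0$ and $Pu\in C^L(\Omega)$, and
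\[
P(1_{t>0}u)=1_{t>0}Pu .
\]
The right side has $\WF_L$ conormal to $\{t=0\}$, and every bicharacteristic enters $\{t<0\}$. By Theorem \ref{prop}, $\WF_L(1_{t>0}u)$ does not meet $\cN$. The same holds for $1_{t<0}u$, hence for $u$. The first assertion of Theorem \ref{prop} now gives $u\in C^L(\Omega)$. So (3) holds over $\Omega$, and by propagation over $O$.
\end{proof}

\section{Construction of Hadamard states}\label{sec5}
\subsection{The main theorem}
\begin{theorem}\label{main}
Let $\omega$ be a Hadamard state on $M$, let $O\subset M$ be a region, and let $\epsilon>0$. There is a Hadamard state $\tilde\omega$ on $M$, given by a fundamental decomposition of the Krein space of $\omega$, such that:
\begin{enumerate}
\item $\|\tilde\omega-\omega\|<\epsilon$;
\item for every $L$ such that $P$ is of class $L$ in $O$, condition \eqref{star} holds and $\tilde\omega$ is $L$-Hadamard in $O$;
\item if $\omega$ is pure, then $\tilde\omega$ is pure and is a vector state of the GNS representation of $\omega$.
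\end{enumerate}
In particular there is always a pure Hadamard state which is $L$-Hadamard in $O$ for all these $L$.
\end{theorem}
The last sentence follows from the rest and from the existence of one pure Hadamard state \cite{FNW}, see also \cite[Sect.~8.2]{GW1}. In the deformation one simply switches off $A$ as well.

We fix $\omega$ and $O$ and use the notation of Section \ref{sec4}. Let $K_l$ be an exhaustion of $M$ by compact sets, each contained in the interior of the next. The space
\[
\cF=\{\psi\in\cK:\ \Phi\psi\in C^\infty(M)\}
\]
is a Fr\'echet space for the increasing Hilbertian norms given by $\|\psi\|_l^2=\|\psi\|^2+\|\Phi\psi\|^2_{H^l(K_l)}$.

Let $\eta(t)$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For $f\in\cY$ the density $v_f=-i[P,\eta]Uf$ lies in $\cD(O)$, and $iEv_f=Uf$ in $O$. Define the continuous maps
\[
j:\cY\to\cF,\quad jf=\iota v_f,\qquad\qquad j^\dagger:\cK\to\cY',\quad j^\dagger\psi=\rho(\Phi\psi|_O).
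\]
By \eqref{green}, $q(jf,\psi)=q(f,j^\dagger\psi)$. Also $j^\dagger j=1$ and $Uj^\dagger\psi=\Phi\psi|_O$.

We apply Proposition \ref{split} to $j^\dagger$ and to the maps $\rho\,iE$ on the spaces of $H^{-l}$ densities supported in $K_l$. We then set
\[
S=j^\dagger c^+-\pi^+j^\dagger=\pi^-j^\dagger-j^\dagger c^- .
\]

\begin{lemma}\label{S}
The map $S$ is continuous from $\cK$ to $C^\infty(\Sigma;\cc^2)$. The operators $S\iota$ and $Sj$ have smooth kernels, and $Sj$ is symmetric for $q$.
\end{lemma}
\begin{proof}
By Lemma \ref{wave} and Proposition \ref{split} with $L=\infty$, the two expressions for $S$ give $\WF(US\psi)\subset\cN^+\cap\cN^-=\emptyset$. Continuity follows from the closed graph theorem. In the same way
\[
S\iota v=\rho\Lambda^+v-\pi^+\rho\,iEv=\rho\Lambda^-v+\pi^-\rho\,iEv
\]
extends to $v\in\cE'(M)$ and has smooth values, because $\WF(\Lambda^\pm v)\subset\cN^\pm$. By the closed graph theorem it is continuous into $C^\infty$ on each space of $H^{-l}$ densities supported in $K_l$. So its kernel is smooth. The kernel of $Sj$ is then smooth too, since $f\mapsto v_f$ extends continuously to compactly supported distributions. Finally $Sj=j^\dagger c^+j-\pi^+$ is symmetric by Proposition \ref{split}(2).
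\end{proof}

\subsection{Approximation by analytic data}
\begin{lemma}\label{runge}
There is a positive analytic function $w$ on $\Sigma$ with the following property. For each $f\in\cY$ there are $\psi_\lambda\in\cF$ and entire maps $\varphi_\lambda:\cc^N\to\cc^2$ such that
\[
j^\dagger\psi_\lambda=w\,\varphi_\lambda|_\Sigma,\qquad\psi_\lambda\to jf\ \text{ in }\cF\ \text{ as }\lambda\to\infty .
\]
If $\supp f\subset\{|\rx|\ge4R\}$ with $R>0$, one can also arrange that $\varphi_\lambda\to0$ uniformly on the complex ball $|z|\le R$.
\end{lemma}
\begin{proof}
By \eqref{whit}, the continuity of $j$ and Cauchy's estimates, we can choose $w$ such that, for all entire $\varphi$ and all $m$,
\[
\|j(\chi_mw\varphi)\|_m\le2^{-m}\sup\{|\varphi(z)|:\ z\in\cc^N,\ \dist(z,\Sigma_m)\le1\}.
\]
Extend $f/w$ to $\tilde f\in C_c^\infty(\rr^N;\cc^2)$, supported in $\{|y|\ge3R\}$ in the second case. Set
\[
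\varphi_\lambda(z)=(\lambda/\pi)^{N/2}\int e^{-\lambda(z-y)^2}\tilde f(y)\,dy,\qquad\psi_\lambda=\sum_mj(\chi_mw\varphi_\lambda).
\]
Then $\varphi_\lambda\to\tilde f$ in $C^\infty(\rr^N)$, so each term converges to $j(\chi_mf)$. For all but finitely many $m$ we have $\dist(\Sigma_m,\supp\tilde f)\ge3$. For these $m$, $\operatorname{Re}(z-y)^2\ge3$ whenever $\dist(z,\Sigma_m)\le1$ and $y\in\supp\tilde f$. So the suprema above tend to $0$ uniformly in such $m$, which gives the convergence in $\cF$. In the second case $\operatorname{Re}(z-y)^2\ge3R^2$ for $|z|\le R$, which gives the last claim.
\end{proof}

The point of the next proposition is that the correction $\Delta$ is symmetric.

\begin{proposition}\label{delta}
For each $0<\epsilon<1$ there is an operator $\Delta=\Delta^\dagger$ on $\cK$ with $\|\Delta\|_\HS\le3\epsilon$ and $\Ran\Delta\subset\cF$, such that $(S-j^\dagger\Delta)\psi$ is analytic for every $\psi\in\cK$.
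\end{proposition}
\begin{proof}
\emph{Step 1: localization.} Let $\cG_m$ be the completion of $\{f\in\cY:\supp f\subset\Sigma_m\}$ for a Sobolev norm of such high order that $j$ is Hilbert--Schmidt from $\cG_m$ to the norm $\|\cdot\|_m$. For maps between $\cK$ and $\cG_m$, adjoints $\dagger$ refer to $q$ and to the scalar product of $\cG_m$.

Let $R_m=\chi_mS:\cK\to\cG_m$. We have $(v|\Phi R_m^\dagger a)=(\chi_mS\iota v|a)_{\cG_m}$, and $S\iota$ has a smooth kernel. So $R_m^\dagger$ is continuous from $\cG_m$ to $\cF$. Hence the operators
\[
\sigma_{mn}=\chi_mj^\dagger R_n^\dagger:\cG_n\to\cG_m
\]
are bounded. For $a\in\cG_m$ define the compactly supported distribution $\theta_ma$ by $q(\theta_ma,f)=(a|\chi_mf)_{\cG_m}$. For $f\in\cY$,
\[
q(j^\dagger R_n^\dagger b,f)=(b|\chi_nSjf)_{\cG_n}=q(\theta_nb,Sjf).
\]
By Lemma \ref{S} this means $j^\dagger R_n^\dagger=Sj\,\theta_n$. So $(a|\sigma_{mn}b)=q(\theta_ma,Sj\,\theta_nb)$, and therefore $\sigma_{mn}^*=\sigma_{nm}$.

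Let $b_m\ge1$ bound the norms of $R_m$, of $R_m^\dagger$ with values in $\|\cdot\|_m$, and of the $\sigma_{nn'}$ with $n,n'\le m$. Put $\epsilon_m=2^{-m}\epsilon/b_m$. Then
\begin{equation}\label{sums}
\sum_m\epsilon_mb_m\le\epsilon,\qquad\sum_{m,n}\epsilon_m\epsilon_n\|\sigma_{mn}\|\le\epsilon^2 .
\end{equation}

\emph{Step 2: finite rank approximation.} Take an orthonormal basis $(e_k)$ of $\cG_m$ consisting of smooth functions. Define $J_me_k$ to be an approximant of $je_k$ from Lemma \ref{runge} for the first finitely many $k$, and $0$ for the others. We obtain a finite rank map $J_m:\cG_m\to\cF$ with the following properties:
\begin{itemize}
\item $H_m=j-J_m$ has Hilbert--Schmidt norm at most $\epsilon_m$ from $\cG_m$ to $\|\cdot\|_m$;
\item $j^\dagger J_ma=w\,\varphi_m[a]$ with $\varphi_m[a]$ entire;
\item if $d_m=\frac14\dist(0,\Sigma_m)$ is positive, then $|\varphi_m[a](z)|\le\epsilon_m\|a\|_{\cG_m}$ for $|z|\le d_m$.
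\end{itemize}
Either the partition is finite or $d_m\to\infty$. Call a smooth $f$ \emph{admissible} if $\sum_m\epsilon_m\|\chi_mf\|_{\cG_m}<\infty$. For such $f$ the series $Hf=\sum_mH_m\chi_mf$ converges in $\cF$, and
\begin{equation}\label{H}
(1-j^\dagger H)f=w\sum_m\varphi_m[\chi_mf]\quad\text{is analytic.}
\end{equation}

\emph{Step 3: symmetrization.} Set
\[
\Delta_1=\sum_mH_mR_m,\qquad\Delta_2=\sum_{m,n}H_m\sigma_{mn}H_n^\dagger,\qquad\Delta=\Delta_1+\Delta_1^\dagger-\Delta_2 .
\]
Then $\Delta=\Delta^\dagger$, and $\|\Delta\|_\HS\le3\epsilon$ by \eqref{sums}. Also by \eqref{sums}, the series $\Delta_1^\dagger\psi=\sum_nR_n^\dagger H_n^\dagger\psi$ converges in $\cF$, and both $S\psi$ and $j^\dagger\Delta_1^\dagger\psi$ are admissible. We have $\Delta_1=HS$ and $\Delta_2=Hj^\dagger\Delta_1^\dagger$. Hence $\Ran\Delta\subset\cF$ and
\[
S-j^\dagger\Delta=(1-j^\dagger H)(S-j^\dagger\Delta_1^\dagger).
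\]
The range of this operator is analytic by \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a small $\Delta$ from Proposition \ref{delta} and set $p=c^+-\Delta$. Since $\omega$ is Hadamard and $\Ran\Delta\subset\cF$, Lemma \ref{wave} gives, over all of $M$,
\[
\WF(\Phi p\psi)\subset\cN^+,\qquad\WF(\Phi(1-p)\psi)\subset\cN^- .
\]
Furthermore
\[
j^\dagger p=\pi^+j^\dagger+(S-j^\dagger\Delta),\qquad j^\dagger(1-p)=\pi^-j^\dagger-(S-j^\dagger\Delta).
\]
By Proposition \ref{split}(3) and \eqref{ana}, the same inclusions hold for $\WF_L$ over $O$ whenever $P$ is of class $L$ there.

Let $\tilde c^\pm$ be the fundamental decomposition given by Lemma \ref{riesz}. Its ranges lie in those of $p$ and $1-p$. So it satisfies $(*_\infty)$ on $M$ and \eqref{star} on $O$. Lemmas \ref{wave} and \ref{riesz} give all the assertions.
\end{proof}

\begin{remark}
The theorem also holds for neutral fields. Suppose that $A=0$ and that $\omega$ is invariant under charge reversal. Complex conjugation induces an anti-unitary involution $\mathcal C$ of $\cK$ with $\mathcal Cc^\pm\mathcal C=c^\mp$ and $\Phi\mathcal C\psi=-\overline{\Phi\psi}$. Replace $p$ by $\frac12(p+\mathcal C(1-p)\mathcal C)$. This preserves the wave front set inclusions and the smallness of $p-c^+$, and it gives $\mathcal C\tilde c^\pm\mathcal C=\tilde c^\mp$.
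\end{remark}

\subsection{Pure Hadamard states}
Let $O=M$ and let $P$ be of class $L$. By Theorem \ref{main} we can fix a pure state $\omega$ whose projections $c^\pm$ satisfy \eqref{star}. Put $\cK_L=\{\psi\in\cK:\Phi\psi\in C^L(M)\}$. For a bounded operator $a:\cH^-\to\cH^+$, the Bogoliubov transformation
\[
u_a=\begin{pmatrix}(1+aa^*)^{1/2}&a\\a^*&(1+a^*a)^{1/2}\end{pmatrix},\qquad u_a^{-1}=u_a^\dagger=u_{-a},
\]
defines a fundamental decomposition $c_a^\pm=u_a^{-1}c^\pm u_a$, and so a pure state $\omega_a$. This parametrization is the one of \cite[Sect.~7]{GW1}.

\begin{theorem}\label{class}
If $\Ran a\subset\cK_L$ and $\Ran a^*\subset\cK_L$, then $\omega_a$ is a pure $L$-Hadamard state. Conversely, a pure $L$-Hadamard state $\tilde\omega$ equals $\omega_a$ for a unique such $a$ in each of the following cases:
\begin{enumerate}
\item the Cauchy surfaces of $M$ are compact;
\item the forms $\tilde\Lambda^++\tilde\Lambda^-$ and $\Lambda^++\Lambda^-$ are equivalent, and $L=\infty$ or $L_{2k}\le CL_k$.
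\end{enumerate}
\end{theorem}
\begin{proof}
We have
\[
D:=c_a^+-c^+=c^--c_a^-=\begin{pmatrix}aa^*&a(1+a^*a)^{1/2}\\-a^*(1+aa^*)^{1/2}&-a^*a\end{pmatrix}.
\]
As $\cN^+\cap\cN^-=\emptyset$, the decomposition $c_a^\pm$ satisfies \eqref{star} iff $\Ran D\subset\cK_L$. For the same reason $c^\pm\cK_L\subset\cK_L$. So \eqref{star} holds iff $\Ran a$ and $\Ran a^*$ lie in $\cK_L$. With Lemma \ref{wave} this proves the first assertion.

A pure state with an equivalent form has the same Krein space, so it is given by a fundamental decomposition of $\cK$. The range of $\tilde c^+$ is the graph of a strict contraction $\cH^+\to\cH^-$. Such a contraction equals $-a^*(1+aa^*)^{-1/2}$ for exactly one bounded $a$, and then $\tilde\omega=\omega_a$. Case (2) now follows from the converse part of Lemma \ref{wave}.

In case (1), the kernel $\gamma=\tilde\Lambda^+-\Lambda^+=\tilde\Lambda^--\Lambda^-$ is $C^L$ by \eqref{msc}. Its Cauchy data form a smooth kernel on the compact manifold $\Sigma\times\Sigma$. The Krein spaces of both states map continuously into $\cY'$, so $\gamma$ is bounded by each of the two forms. The forms are therefore equivalent, and $\tilde\omega=\omega_a$. Since $\gamma$ is a bi-solution, $\Phi D=\gamma\rho^*qj^\dagger$ on $j\cY=\Ran\iota$, hence on $\cK$ by continuity. The right side has its range in $C^L(M)$. So $\Ran D\subset\cK_L$.
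\end{proof}

\subsection{Optimality}
\begin{theorem}\label{converse}
If some state is $L$-Hadamard in a region $O$, then $P$ is of class $L$ in $O$.
\end{theorem}
\begin{proof}
The hypothesis gives $\WF_L(E)'\subset\{X_1\sim X_2\}$ over $O\times O$. Let $x_0\in O$. After a translation in $t$ we may assume $x_0=(0,\rx_0)$. We use product coordinates near this point.

Let $v=\delta(t)f_0+\delta'(t)f_1$, where $f_0,f_1\in C_c^\infty(\Sigma)$ are polynomials near $\rx_0$. Near $x_0$, $\WF_L(v)$ is conormal to $\{t=0\}$. A null geodesic through $x_0$ meets $\{t=0\}$ nowhere else. So the solution $Ev$ is $C^L$ near $x_0$.

By \eqref{green}, the Cauchy data of $Ev$ are obtained from $(f_0,f_1)$ by a triangular differential operator with a differential inverse. So their jets at $\rx_0$ can be prescribed to any finite order. Let $\mathcal I$ be the set of multi-indices with $|\alpha|\le2$ and $\p^\alpha\ne\p_t^2$. We obtain solutions $\phi_\beta$, $\beta\in\mathcal I$, which are $C^L$ near $x_0$ and for which the matrix $(\p^\alpha\phi_\beta(x_0))_{\alpha,\beta\in\mathcal I}$ is invertible.

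Write $P=a\p_t^2+\sum_{\alpha\in\mathcal I}a_\alpha\p^\alpha$, where $a=-G^{00}>0$. Cramer's rule, applied to the equations $P\phi_\beta=0$, shows that all the $a_\alpha/a$ are $C^L$ near $x_0$. By \eqref{P}, the functions $G^{\mu\nu}/a$ are therefore $C^L$, and so are the real parts of the first order coefficients divided by $a$. Up to sign, the latter are
\[
a^{-1}\p_\mu G^{\mu\nu}=\p_\mu(G^{\mu\nu}/a)+(G^{\mu\nu}/a)\,\p_\mu\log a .
\]
Hence $d\log a$ is $C^L$. So $a$ is $C^L$, and with it all the coefficients of $P$.
\end{proof}

\begin{remark}\label{convex}
Theorem \ref{main} fails for open sets which are not causally convex. On $M=\rr_t\times(\rr/2\pi\mathbb Z)_\rx$ put
\[
s=t-\rx,\qquad u=s+\eta(t)(f(s)-s),\qquad v=t+\rx,\qquad g=-du\,dv,
\]
with $\eta$ as above and $A=V=0$. Here $f(s)-s$ is $2\pi$-periodic, smooth, $C^1$-small and not analytic. In $O=\{|t|>1\}$ the operator $P$ is the flat wave operator, so it is analytic.

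For any state, $\p_u\p_{u'}\Lambda^\pm$ depends only on $(u,u')$. With $K(u)=(4\pi)^{-1}\sum_{k\ge1}ke^{iku}$, the commutator gives
\[
r_1:=\p_u\p_{u'}\Lambda^+-K(u-u')=\p_u\p_{u'}\Lambda^--K(u'-u).
\]
If the state is analytic Hadamard in $\{t<-1\}$, then $r_1$ is analytic. If it is also analytic Hadamard in $\{t>1\}$, the same argument in the variable $s$ gives an analytic $r_2$ with
\[
f'(s)f'(s')\bigl(K(f(s)-f(s'))+r_1(f(s),f(s'))\bigr)=K(s-s')+r_2(s,s').
\]
Since $K(s)=-(16\pi\sin^2(s/2))^{-1}$ for $s\notin2\pi\mathbb Z$, letting $s'\to s$ expresses the Schwarzian derivative of $f$ as an analytic function of $(s,f,f')$. So $f$ is analytic, a contradiction.
\end{remark}

\appendix
\section{Various proofs}\label{app}
\subsection{Proof of Lemma \ref{fbi}}
(1) The first two bounds in \eqref{Wp} follow from $L_k\ge k$ and from $L_{k+1}^{k+1}\le C^{k+1}L_k^k$. For the third, let $k\ge1$ and $r>L_k$. If $\kappa k\ge1$, put $l=\lceil\kappa k\rceil\le\min(k,2\kappa k)$. Then $L_l\le2\kappa L_k$, so $(r/L_k)^{\kappa k}\le(2\kappa r/L_l)^l$. If $\kappa k<1$, then $(r/L_k)^{\kappa k}\le(r/k)^{\kappa k}\le1+\kappa r$.

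Note that by the second bound, powers of $r$ can be absorbed in $W(\delta r)$ by changing $\delta$.

(2) Let $X_0\notin\WF_L(u)$, with $u_N$ as in the definition. Near $X_0$ we have $T_h(u-u_N)=O(e^{-c/h})$ uniformly in $N$, and
\[
|T_hu_N(x,\xi)|\le Ch^{-C}\int|\hat u_N(\eta/h)|e^{-|\eta-\xi|^2/2h}d\eta\le Ch^{-C}(ChL_N)^N+Ce^{-c/h}.
\]
Taking the infimum over $N$ and using \eqref{Wp} gives the bound.

Conversely, assume the $L^2$ bound on a product of balls $B_1\times B_2$ centered at $X_0$. By \cite[Sect.~8.4]{H1} there are cutoffs $\chi_N$, supported in a fixed compact subset of $B_1$ and equal to $1$ on a fixed neighborhood of $x_0$, with $|\p^{\alpha+\beta}\chi_N|\le C_\beta(C_\beta N)^{|\alpha|}$ for $|\alpha|\le2N$. For $\xi$ close to $\xi_0$ put $v=\chi_Ne^{iy\cdot\xi/h}$. Plancherel's formula gives
\[
\widehat{\chi_Nu}(\xi/h)=c\,h^{-3n/2}\int\overline{T_hv}\;T_hu\;dx\,d\eta .
\]
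We claim that this is at most $Ch^{-C}(ChL_N)^N$. This is trivial if $Nh>1$, so let $Nh\le1$. On $B_1\times B_2$ the claim follows from the hypothesis. If $x\notin B_1$ and $\eta\in B_2$, then $|T_hv|\le Ce^{-c\langle x\rangle^2/h}$, and $e^{-c/h}\le(Nh/c)^N$. If $\eta\notin B_2$, we integrate by parts $2N+r$ times, for a fixed large $r$. The derivatives of that order of $\chi_N(y)e^{-|x-y|^2/2h}$ are at most $C^N(N/h)^{N+r/2}e^{-|x-y|^2/4h}$. This gives
\[
|T_hv(x,\eta)|\le C(CNh)^N\langle x\rangle^{-r}\langle\eta\rangle^{-r}.
\]
Since $|T_hu|\le Ch^{-C}\langle\eta\rangle^C$ and $N\le L_N$, the claim follows. Shifting $N$ by a fixed integer removes the factor $h^{-C}$. So $X_0\notin\WF_L(u)$. \qed

\subsection{Proof of Theorem \ref{prop}}
We may assume $L\neq\infty$.

\emph{Step 1: periodic coefficients.} The statement is local. In coordinates $x$ centered at the given point, substitute $x_j=r\sin y_j$ with $r$ small, and multiply $Q$ by $\prod_j\cos^3y_j$. Near $y=0$ this only transports the wave front sets and reparametrizes the bicharacteristics. The new coefficients are $C^L$ and $2\pi$-periodic on $\rr^n$. So we may assume that $u\in\cE'(\rr^n)$ and
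\[
Q=\sum_{|\alpha|\le2}D^\alpha a_\alpha(y),
\]
where the $a_\alpha$ are periodic and $C^L$. The Fourier coefficients of such a function $a$ obey $|\hat a(\zeta)|\le C/W(|\zeta|/C)$.

\emph{Step 2: identities.} Put $F=T_hu$, $Y_j=ih\p_{\xi_j}$ and $\p_j=\frac12(\p_{x_j}+i\p_{\xi_j})$. Applying $Y_j$ inserts the factor $\mathsf y_j=y_j-x_j$ in the integral defining $F$. As $e^{\xi^2/2h}F$ is holomorphic in $x-i\xi$, we have
\begin{equation}\label{id}
\bar F\,Y_jF=h\,\p_j|F|^2,\qquad|Y_jF|^2=h^2\p_j\bar\p_j|F|^2+\tfrac h2|F|^2 .
\end{equation}
Inserting $a(x+\theta\mathsf y)$, with $a$ periodic and $0\le\theta\le1$, amounts to applying
\[
RF(x,\xi)=\sum_{\zeta\in\mathbb Z^n}\hat a(\zeta)e^{i\zeta\cdot x}F(x,\xi-h\theta\zeta).
\]
After integration by parts, $T_h(h^2Qu)$ is obtained by inserting $p(y,\xi-i\mathsf y)$ plus terms containing a factor $h$. Taylor's formula at $\mathsf y=0$, with integral remainder, gives
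\begin{equation}\label{exp}
T_h(h^2Qu)=pF+\ell\cdot YF+\mathcal R,\qquad\ell=\p_xp-i\p_\xi p .
\end{equation}
Here $\mathcal R$ is a finite sum of averages over $\theta$ of terms
\[
\xi^\gamma Y_jRY_kF,\qquad h\,\xi^\gamma RF,\qquad h\,RY_jF,\qquad h^2RF,
\]
where each $R$ is built from a derivative of a coefficient of $Q$.

\emph{Step 3: a weighted estimate.} Let $\psi_1,\psi_2\in C_c^\infty(\rr^{2n};[0,1])$ be supported away from $\WF_L(Qu)\cup\{\xi=0\}$. Let $\chi\in C_c^\infty(\rr^{2n};[0,1])$ equal $1$ near their supports. Set
\[
\varphi=\psi_1\log W(\delta/h)+\psi_2\log(1/h),\qquad\mu=\chi^2e^{2\varphi},\qquad\|F\|_\mu^2=\int\mu|F|^2 .
\]
We take $\delta$ small, and then $h\le h_0(\delta)$. We write $O(h^{-C})$ for any polynomially bounded quantity. All other constants are independent of $\delta$ and $h$. By \eqref{Wp}, $h|\nabla\varphi|+h|\nabla^2\varphi|\le C\delta$.

A shift of $\xi$ by $h\theta\zeta$ changes $\psi_i$ by at most $\kappa=\min(1,Ch|\zeta|)$. The last inequality in \eqref{Wp} and $h^{-\kappa}\le1+\kappa/h$ give
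\[
e^{|\varphi(x,\xi)-\varphi(x,\xi-h\theta\zeta)|}\le C\langle\zeta\rangle^2W(C\delta|\zeta|).
\]
For small $\delta$ this is summable against $|\hat a(\zeta)|\langle\zeta\rangle^C$. Where $\chi\ne1$ we have $\varphi=0$, while $F$ and $Y_jF$ are polynomially bounded in $\xi$ and $1/h$. Consequently
\begin{equation}\label{R}
\|RF'\|_\mu\le C\|F'\|_\mu+O(h^{-C})\qquad\text{for }F'=F\text{ or }F'=Y_jF .
\end{equation}
Let us write $O(\cQ)$ for a quantity bounded by
\[
C\int\mu\,(h+h^2|\nabla\varphi|^2)|F|^2+O(h^{-C}).
\]
Terms containing a derivative of $\chi$ are $O(h^{-C})$. So the second identity in \eqref{id} gives $\|Y_jF\|_\mu^2=O(\cQ)$.

We now multiply \eqref{exp} by $\mu\bar F$ and integrate. By Lemma \ref{fbi}, $\|T_hQu\|_\mu=O(h^{-C})$ for small $\delta$, so the left side is $O(\cQ)$. The first identity in \eqref{id} gives
\[
\int\mu\bar F\,\ell\cdot YF=\int\mu\,(-h\nabla p\cdot\nabla\varphi+ihH_p\varphi)|F|^2+O(\cQ).
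\]
In $\int\mu\bar F\xi^\gamma Y_jRY_kF$ we move $Y_j$ onto $\mu\xi^\gamma F$. By \eqref{R}, the result is at most
\[
C\bigl(\|Y_jF\|_\mu+h\||\nabla\varphi|F\|_\mu+h\|F\|_\mu+O(h^{-C})\bigr)\bigl(\|Y_kF\|_\mu+O(h^{-C})\bigr)=O(\cQ).
\]
The other terms of $\mathcal R$ are $O(\cQ)$ by \eqref{R}. Thus
\begin{equation}\label{basic}
\int\mu\,\bigl(p-h\nabla p\cdot\nabla\varphi+ihH_p\varphi\bigr)|F|^2=O(\cQ).
\end{equation}

\emph{Step 4: ellipticity.} Let $X_0\notin\WF_L(Qu)$ with $p(X_0)\ne0$. Take $\psi_2=0$, $\psi_1=1$ near $X_0$, and $\chi$ supported close to $X_0$. The real part of \eqref{basic} gives
\[
\|F\|_\mu^2\le C(\delta+h)\|F\|_\mu^2+O(h^{-C}).
\]
So $\|F\|_\mu=O(h^{-C})$ for small $\delta$. Since $\mu\geq W(\delta/h)^2$ near $X_0$, Lemma \ref{fbi} gives $X_0\notin\WF_L(u)$.

\emph{Step 5: propagation.} It suffices to work in a flow box disjoint from $\WF_L(Qu)$, with smooth coordinates $(s,\eta)$ in which $H_p=\p_s$. Suppose that $(0,0)\notin\WF_L(u)$, and let $s_1>0$. We show that $(s_1,0)\notin\WF_L(u)$. The opposite direction follows on replacing $Q$ by $-Q$.

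Choose a small $\epsilon>0$ such that $Z=\{|s|\le\epsilon,\ |\eta|\le\epsilon\}$ is disjoint from $\WF_L(u)$. Set
\[
\psi_i=\beta(s)\,f_i(s+B|\eta|^2),\qquad i=1,2,
\]
where $\beta,f_1,f_2$ are smooth with values in $[0,1]$, the $f_i$ are non-increasing, and:
\begin{itemize}
\item $\beta=0$ for $s\le-\epsilon$, and $\beta=1$ for $s\ge0$;
\item $f_1=1$ up to $s_1+\epsilon$, and $f_1=0$ beyond $s_1+2\epsilon$;
\item $f_2'<0$ on $[0,s_1+2\epsilon]$, and $f_2=0$ beyond $s_1+3\epsilon$.
\end{itemize}
For large $B$ the supports of the $\psi_i$ lie in $\{|\eta|\le\epsilon\}$, so $\beta=1$ near their points outside $Z$. Hence
\[
|\nabla\varphi|\le-CH_p\varphi\ \text{ outside }Z,\qquad-H_p\varphi\ge c\log(1/h)\ \text{ on }\supp\psi_1\setminus Z .
\]
Take the imaginary part of \eqref{basic}. For small $\delta$ the integrals over $Z$ are $O(h^{-C})$, by Lemma \ref{fbi}. Outside $Z$ we have $h^2|\nabla\varphi|^2\le-C\delta hH_p\varphi$, so this term is absorbed. Outside $\supp\psi_1$ we have $\mu\le h^{-2}$. What remains is
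\[
\bigl(c\log(1/h)-C\bigr)\,h\int_{\supp\psi_1\setminus Z}\mu|F|^2\le O(h^{-C}).
\]
Therefore $\|F\|_\mu=O(h^{-C})$. Since $\psi_1=1$ near $(s_1,0)$, Lemma \ref{fbi} completes the proof. \qed

\end{document}
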